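\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Maintheorem}{Main Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Markov structures from a running maximum]{Markov structures for
weakly expanding maps from a running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pinheiro's theorem that a
weakly expanding map has a global Markov structure with integrable time
function. Expansion and recurrence to the critical set are combined in
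one Birkhoff sum, and the theorem is reduced to one estimate: the
maximum of this sum up to the inducing time is Lebesgue integrable.
\end{abstract}

\maketitle

\section{Introduction}

Keller \cite{Ke} showed that, for non-flat interval maps with negative
Schwarzian derivative, a positive upper Lyapunov exponent almost
everywhere forces the existence of an absolutely continuous invariant
probability. Alves, Bonatti and Viana \cite{ABV} obtained such measures
in any dimension, for maps $f$ whose typical orbits approach the
critical set slowly and along which the averages of
$\log\|Df^{-1}\|^{-1}$ have lower limit at least $\lambda>0$. Pinheiro
\cite{P1} proved that, as in Keller's theorem, the upper limit is
enough. He did so by building an induced Markov map over a triangulation
of the manifold and showing that its inducing time is integrable. Our
purpose is to give a simpler proof of that result.

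\subsection{Statement of results}
Throughout, $M$ is a compact Riemannian manifold without boundary, $d$
is its dimension and $\leb$ is its normalized volume. A map
$f\colon M\to M$ is \emph{non-flat} if it is a $C^2$ local
diffeomorphism off a closed, possibly empty, set $\cc$ that is
non-degenerate in the sense of Definition~\ref{d:nondeg}. The set $\cc$
may contain critical points, singularities and discontinuities.

For $0<\delta<1$, let $\dist_\delta(x,\cc)$ equal $\dist(x,\cc)$ when
this is at most $\delta$, and $1$ otherwise. The \emph{slow
approximation condition} asks that for each $\varepsilon>0$ there be
such a $\delta$ with
\begin{equation}\label{e:slow}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
-\log\dist_\delta(f^jx,\cc)\le\varepsilon
\quad\text{for $\leb$-a.e. }x.
\end{equation}
This inequality persists when $\delta$ is decreased. It implies that
almost every orbit misses $\cc$; in particular, preimages of null sets
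are null. We call $f$ \emph{weakly expanding} if it is non-flat,
satisfies the slow approximation condition, and has an iterate $g=f^m$
such that, for some $\lambda>0$,
\begin{equation}\label{e:exp}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
\log\|Dg(g^jx)^{-1}\|^{-1}\ge\lambda
\quad\text{for $\leb$-a.e. }x.
\end{equation}
The \emph{basin} of a probability $\mu$ consists of the points $x$ for
which $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ in the weak$^*$ topology.

\begin{Theorem}[Pinheiro]\label{t:SRB}
A weakly expanding map has finitely many ergodic absolutely continuous
invariant probabilities whose basins cover $M$ up to a null set.
\end{Theorem}

This follows from the next result, whose terms are defined in
Section~\ref{s:markov} as in \cite{P1}.

\begin{Maintheorem}[Pinheiro]
A weakly expanding map admits a global Markov structure with integrable
time function.
\end{Maintheorem}

The proof in \cite{P1}, which builds on \cite{Y,ALP}, passes to a
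strongly expanding iterate and surrounds each piece of the partition by
a sequence of rings. A counter records which points must wait, and a
separation argument shows that the pieces do not overlap. Gou\"ezel's
global construction \cite{G} also uses waiting times. The nested sets of
\cite{P2} give a global induced map, but its cells are not those of a
triangulation. The closest work to ours is that of Alves, Dias and
Luzzatto \cite{ADL}, continued in \cite{ADLP,A2}. They choose pieces
disjoint from the earlier ones and sum the measures of the
``satellites'' lost around each piece. Their induced map is local, and
requires first finding a suitable disc in a transitive attractor. For
maps with a critical set, these constructions rest on the hyperbolic
times of \cite{A1,ABV}. Those are defined by two conditions, and their
frequency comes from applying Pliss's lemma \cite{Pl} twice and
intersecting the resulting sets of times.

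We organize the whole proof around one function $\varphi$, which equals
the logarithmic expansion away from $\cc$ and a large negative penalty
near $\cc$, both lowered by a constant. Whenever the Birkhoff sum of
$\varphi$ reaches its running maximum, there is a contracting inverse
branch on a ball of fixed size. We pull back simplices by these branches
and keep each one that misses those kept before. The one estimate needed
is that the maximum $W$ of the Birkhoff sum up to the inducing time is
Lebesgue integrable. Since the sum is unbounded, the inducing time is
finite. Since it grows linearly along a subsequence, the inducing time
is integrable.

Thus there are no rings, waiting times or attractors, no two families of
times to match, and no need for strong expansion or for checking that an
iterate of $f$ is non-flat. Beyond basic geometry and measure theory we
use only Birkhoff's theorem and the existence of smooth triangulations
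with arbitrarily small simplices \cite{Mu}.

Several ideas are borrowed. Pulling back a triangulation comes from
\cite{G,P1}. The selection rule, and the charging of a lost hyperbolic
time to the piece responsible, come from \cite{ADL} and go back to the
collar estimate in \cite{P1}. Counting the increases of a running
maximum is the usual proof of Pliss's lemma. Lemma~\ref{l:renyi} is the
classical estimate of R\'enyi \cite{Re}, and our use of Birkhoff's
theorem is a version of the counting argument in \cite{P1}. Our
contribution is the single function $\varphi$, the reduction to $W$, and
the economies they allow.

\section{Hyperbolic Times}

\begin{Definition}\label{d:nondeg}
The set $\cc$ is \emph{non-degenerate} if there are $b\ge1$ and
$\beta>0$ such that, with $q(x)=b\dist(x,\cc)^{-\beta}$, the following
hold whenever $x\notin\cc$ and $\dist(x,y)<\dist(x,\cc)/2$:
\begin{enumerate}
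\item[(C1)] $\|Df(x)\|\le q(x)$ and $\|Df(x)^{-1}\|\le q(x)$;
\item[(C2)] $\bigl|\log\|Df(x)^{-1}\|-\log\|Df(y)^{-1}\|\bigr|
\le q(x)\dist(x,y)$;
\item[(C3)] $\bigl|\log|\det Df(x)|-\log|\det Df(y)|\bigr|
\le q(x)\dist(x,y)$.
\end{enumerate}
By convention $\dist(x,\emptyset)=1$. We shall not need (C2).
\end{Definition}

Fix a weakly expanding map $f$, with $g=f^m$ and $\lambda$ as in
\eqref{e:exp}. A \emph{branch} of $g^n$ is a $C^2$ diffeomorphism $h$
between open subsets of $M$ such that $g^n\circ h=\mathrm{id}$. We write
$J_h=\log|\det Dh|$.

Fix $r_0\le1/2$ such that all balls of radius at most $r_0$ are convex
normal neighborhoods of their centers. On such a ball, a bound on a
derivative is a Lipschitz bound. We use the inverse function theorem in
the following form. If $s\le r_0$, $Q\ge1$, and $f$ is a $C^2$ local
diffeomorphism on $B_s(x)$ with $\|Df^{-1}\|\le Q$, then $f$ has a $C^2$
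right inverse $B_{s/Q}(fx)\to B_s(x)$ taking $fx$ to $x$. (Lift the
radial geodesics from $fx$; the lifts are too short to reach the
boundary of $B_s(x)$.)

\begin{Lemma}\label{l:phi}
There are $\sigma\in(0,1)$, $r\in(0,r_0]$, $A>0$ and a measurable
function $\varphi\colon M\to[-\infty,A]$ with the following properties.
\begin{enumerate}
\item[(a)] The sums $S_n=\sum_{j=0}^{n-1}\varphi\circ g^j$ satisfy
$\limsup_n S_n/n\ge\lambda/4$ almost everywhere.
\item[(b)] If $\varphi(x)>-\infty$, then $g$ has a branch $\psi_x$ on
the ball of radius $re^{\varphi(x)}$ about $gx$, with
\[
\psi_x(gx)=x,\qquad
\|D\psi_x\|\le\sigma e^{-\varphi(x)},\qquad
\|DJ_{\psi_x}\|\le e^{2A-\varphi(x)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho=\rho(x)$ be the least of $r_0$ and the numbers
$\dist(f^ix,\cc)$, $0\le i<m$. Where $\rho>0$, put
$a(x)=\log\|Dg(x)^{-1}\|^{-1}$. By (C1) and (C3), the number
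$Q=b(2/\rho)^\beta$ bounds $Df$, $Df^{-1}$ and the derivative of
$\log|\det Df|$ on each ball $B_{\rho/2}(f^ix)$, $0\le i<m$. Inverting
$f$ a total of $m$ times gives a branch $\psi_x$ of $g$ on the ball of
radius $\rho Q^{-m}/2$ about $gx$, with $\psi_x(gx)=x$,
$\|D\psi_x\|\le Q^m$ and $\|DJ_{\psi_x}\|\le mQ^{m+1}$. As
$\rho\le1/2$, there is $K$, independent of $x$, with
$2mQ^{m+1}/\rho\le\rho^{-K}$. So $\psi_x$ is defined on
$B_{\rho^K}(gx)$, and
\begin{equation}\label{e:crude}
\max\bigl\{e^{a(x)},\ \|D\psi_x\|,\ \|DJ_{\psi_x}\|\bigr\}\le\rho^{-K}.
\end{equation}

Take $\delta<r_0$ satisfying \eqref{e:slow} for
$\varepsilon=\lambda/(8Km)$. Put $\sigma=e^{-\lambda/4}$,
$A=-K\log\delta$ and
\[
\varphi(x)=-\frac\lambda2+
\begin{cases}
a(x)&\text{if }\rho(x)>\delta,\\
K\log\rho(x)&\text{if }\rho(x)\le\delta.
\end{cases}
\]
Since $a\le-K\log\rho$, we have $\varphi\le A$ and, where $\rho>0$,
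\[
\varphi(x)\ge a(x)-\frac\lambda2
+2K\sum_{i=0}^{m-1}\log\dist_\delta(f^ix,\cc).
\]
Now \eqref{e:slow} and \eqref{e:exp} give
$\limsup_n S_n/n\ge\lambda/2-2Km\varepsilon=\lambda/4$ almost
everywhere, which is (a).

If $0<\rho(x)\le\delta$, then $\rho^K=e^{\lambda/2}e^{\varphi(x)}$, and
(b) follows from \eqref{e:crude} for any $r\le1$. For the other points,
note that $a$ is continuous near the compact set $\{\rho\ge\delta\}$.
Choose $s\in(0,r_0]$ such that $a\ge a(x)-\lambda/4$ on $B_s(x)$ for
every $x$ in this set, and let $r=se^{-2A}$. If $\rho(x)>\delta$, then
$\rho^{-K}\le e^A$ and $re^{\varphi(x)}\le se^{-A}\le\rho^K$. Hence
$\psi_x$ is defined on the ball in (b) and maps it into $B_s(x)$. On
that ball,
\[
\|D\psi_x\|=e^{-a\circ\psi_x}\le e^{\lambda/4-a(x)}
=\sigma e^{-\varphi(x)},\qquad
\|DJ_{\psi_x}\|\le e^A\le e^{2A-\varphi(x)}.\qedhere
\]
\end{proof}

In this paper, $n\ge1$ is a \emph{hyperbolic time} for $x$ if
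\[
S_n(x)\ge S_j(x)\quad\text{for all }0\le j<n,
\]
where $S_0=0$. Let $H_n$ be the set of such $x$, and put
$L=e^{2A}/(1-\sigma)$.

\begin{Proposition}\label{p:branch}
If $x\in H_n$, then $g^n$ has a branch $h$ on $B_r(g^nx)$ such that
$h(g^nx)=x$, the map $g^j\circ h$ is $\sigma^{n-j}$-Lipschitz for
$0\le j\le n$, and $J_h$ is $L$-Lipschitz.
\end{Proposition}

\begin{proof}
Write $x_j=g^jx$ and $S_j=S_j(x)$; these sums are finite for $j\le n$
because $S_n\ge0$. Let $h_n$ be the identity on $B_r(x_n)$. We show by
downward induction that $h_j=\psi_{x_j}\circ h_{j+1}$ is defined and
that
\[
\|Dh_j\|\le\sigma^{n-j}e^{S_j-S_n}.
\]
If this holds for $j+1$, the image of $h_{j+1}$ lies in the ball about
$x_{j+1}$ of radius
\[
re^{S_{j+1}-S_n}\le re^{S_{j+1}-S_j}=re^{\varphi(x_j)}.
\]
So Lemma~\ref{l:phi}(b) applies, and the chain rule gives the bound for
$j$. Take $h=h_0$. Then $g^j\circ h=h_j$ is $\sigma^{n-j}$-Lipschitz,
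and
\[
\|DJ_h\|\le\sum_{j<n}e^{2A-\varphi(x_j)}\|Dh_{j+1}\|
\le e^{2A}\sum_{j<n}\sigma^{n-j-1}e^{S_j-S_n}\le L.\qedhere
\]
\end{proof}

\section{Markov Structures and the Selection Rule}\label{s:markov}

\subsection{Global Markov structures}
Let $\cp$ be the finite family of open $d$-simplices, or \emph{cells},
of a smooth triangulation of $M$. Their boundaries are piecewise smooth,
of finite $(d-1)$-volume. A \emph{global Markov structure} over $\cp$
consists of a countable family $\cu$ of disjoint open sets and a
\emph{time function} $R$, equal to a positive integer on each of them,
such that the map $F=f^R$ has the following properties for some
constants $\kappa<1$ and $L'$.
\begin{enumerate}
\item[(M1)] The union of $\cu$ has full Lebesgue measure.
\item[(M2)] Each $U\in\cu$ lies in a cell, and $F|_U$ is a $C^2$
diffeomorphism onto a cell.
\item[(M3)] $\|DF^{-1}\|<\kappa$ on each $U\in\cu$.
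\item[(M4)] $\log|\det DF(x)/\det DF(y)|\le L'\dist(Fx,Fy)$ whenever $x$
and $y$ lie in the same $U\in\cu$.
\end{enumerate}
The time function is \emph{integrable} if $\int R\,d\nu<\infty$ for
every $F$-invariant probability $\nu\ll\leb$.

\subsection{The selection rule}
Take any smooth triangulation whose cells have diameter less than $r/2$.
Let $\Gamma$ be the complement of the union of the cells, and let
$\Gamma_j=\{y:\dist(y,\Gamma)\le r\sigma^j\}$. As $\Gamma$ is a finite
union of smooth $(d-1)$-simplices, $\leb\Gamma_j=O(\sigma^j)$.

Suppose that $x\in H_n$ and that $g^nx$ lies in a cell $P$. With $h$ as
in Proposition~\ref{p:branch}, we call $V=h(P)$ a \emph{pre-cell of
order $n$}. It is a connected open neighborhood of $x$. For
$0\le k\le n$, the map $g^k$ is continuous on $V$ and
\begin{equation}\label{e:diam}
\diam g^k(V)<\sigma^{n-k}r/2.
\end{equation}
For each pre-cell $U$ of a given order, fix a branch $h_U$, its ball
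$B_U$ and a cell $P_U$ that produce it in this way. If pre-cells $U$ and
$V$ of orders $k\le n$ meet, then
\begin{equation}\label{e:lift}
h_U\circ g^k=\mathrm{id}\quad\text{on }V.
\end{equation}
Indeed, $g^k(V)$ meets $P_U$, which contains the center of $B_U$, so
$g^k(V)\subset B_U$ by \eqref{e:diam}. The set
$\{z\in V:h_U(g^kz)=z\}=V\cap h_U(B_U)$ is then closed, open and
nonempty in $V$. When $k=n$ we have $P_U=P_V$, and \eqref{e:lift} gives
$U=V$. Thus distinct pre-cells of the same order are disjoint.

For $n=1,2,\dots$ in turn, we select as follows.
\begin{quote}
\emph{Let $\cu_n$ consist of all pre-cells of order $n$ that meet
neither $\Gamma$ nor any member of $\cu_1,\dots,\cu_{n-1}$.}
\end{quote}
The members of $\cu=\bigcup_n\cu_n$ are open and disjoint, so there are
countably many. Put $\tau=n$ on the members of $\cu_n$ and $\tau=\infty$
off the union of $\cu$. Let $R=m\tau$, so that $F=g^\tau$ is the inverse
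of $h_U$ on each $U\in\cu$. A connected set that misses $\Gamma$ lies in
one cell. Hence Proposition~\ref{p:branch} gives (M2)--(M4), with any
$\kappa\in(\sigma,1)$ and $L'=L$.

\subsection{The running maximum}
Define
\[
W(x)=\sup\{S_n(x): 0\le n<\infty,\ n\le\tau(x)\}\in[0,\infty],
\]
and put $C=e^{2rL/(1-\sigma)}/\min_{P\in\cp}\leb P$. As $J_{h_U}$ varies
by at most $2rL$ on $B_U$, a change of variables gives
\begin{equation}\label{e:dist}
\leb h_U(Y\cap B_U)\le C\leb U\,\leb Y
\quad\text{for every Borel set }Y.
\end{equation}

\begin{Proposition}\label{p:W}
$\int W\,d\leb<\infty$.
\end{Proposition}

\begin{proof}
The sequence $\max_{j\le n}S_j(x)$ starts at $0$, increases only at
hyperbolic times, and then by at most $A$. So, with
$E_n=H_n\cap\{\tau>n\}$,
\[
W\le A+A\sum_{n\ge1}\mathbf 1_{E_n}.
\]

Let $x\in E_n$ lie outside the null set $g^{-n}\Gamma$. Then $x$ belongs
to a pre-cell $V$ of order $n$, and $V$ was rejected because
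$\tau(x)>n$. If $V$ meets $\Gamma$, then $x\in\Gamma_n$ by
\eqref{e:diam}. Otherwise $V$ meets some $U\in\cu_k$ with $k<n$, and
$x=h_U(g^kx)$ by \eqref{e:lift}. Since $x\notin U$, we have
$g^kx\notin P_U$. The connected set $g^k(V)$ thus meets both $P_U$ and
its complement, so it meets $\Gamma$. By \eqref{e:diam},
$g^kx\in\Gamma_{n-k}$. Therefore, up to a null set,
\[
E_n\subset\Gamma_n\cup\bigcup_{k<n}\ \bigcup_{U\in\cu_k}
h_U(\Gamma_{n-k}\cap B_U).
\]
Sum over $n$, using \eqref{e:dist} and the disjointness of $\cu$:
\[
\sum_{n\ge1}\leb E_n
\le\Bigl(1+C\sum_{U\in\cu}\leb U\Bigr)\sum_{j\ge1}\leb\Gamma_j
\le(1+C)\sum_{j\ge1}\leb\Gamma_j<\infty.\qedhere
\]
\end{proof}

By Lemma~\ref{l:phi}(a), $W=\infty$ almost everywhere on
$\{\tau=\infty\}$. This set is therefore null, which is (M1). So $\cu$
and $R$ form a global Markov structure.

\section{Integrability of the Time Function}

\begin{Lemma}\label{l:renyi}
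For every Borel set $Y$ and every $u\ge0$ in $L^1(\leb)$,
\[
\limsup_{k\to\infty}\int_{F^{-k}Y}u\,d\leb\le C\leb Y\int u\,d\leb.
\]
\end{Lemma}

\begin{proof}
The nonempty sets $Z=\bigcap_{i<k}F^{-i}U_i$, with $U_i\in\cu$,
partition $M$ up to a null set. By (M2), $Z$ is the image of a cell
under $h=h_{U_0}\circ\dots\circ h_{U_{k-1}}$. Each factor is
$\sigma$-Lipschitz, so $\diam Z\le r\sigma^k$, and $J_h$ is
$L/(1-\sigma)$-Lipschitz on that cell. Hence
\begin{equation}\label{e:cyl}
\leb(Z\cap F^{-k}Y)\le C\leb Z\,\leb Y.
\end{equation}
For continuous $u$, multiply by $\sup_Zu$, sum over $Z$ and let
$k\to\infty$. The general case follows by approximation in $L^1$.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Let $\nu\ll\leb$ be an $F$-invariant probability. Lemma~\ref{l:renyi},
applied to its density, gives $\nu\le C\leb$. So $W\in L^1(\nu)$ by
Proposition~\ref{p:W}.

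Put $T_k=\sum_{i<k}\tau\circ F^i$ and $\tau_N=\min\{\tau,N\}$ for
$N\ge1$. If $k\ge1$ and $T_k(x)\le n<T_{k+1}(x)$, then splitting the sum
$S_n(x)$ at the times $T_1(x),\dots,T_k(x)$ gives
\[
\frac{S_n(x)}{n}\le
\frac{\sum_{i\le k}W(F^ix)}{\sum_{i<k}\tau_N(F^ix)}.
\]
Let $n\to\infty$. By Lemma~\ref{l:phi}(a) and Birkhoff's theorem,
$\lambda/4\le W^*/\tau_N^*$ holds $\nu$-almost everywhere, where a star
denotes the time average under $F$. Multiply by $\tau_N^*$, integrate
and let $N\to\infty$ to get
\[
\int R\,d\nu=m\int\tau\,d\nu\le\frac{4m}{\lambda}\int W\,d\nu
<\infty.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{t:SRB}}
If $F^{-1}X=X$ up to a null set, then Lemma~\ref{l:renyi} with $Y=X$ and
$u=\mathbf 1_X$ shows that $\leb X=0$ or $\leb X\ge1/C$. Hence $M$
splits, up to a null set, into finitely many such sets that are minimal
among those of positive measure. Let $X$ be one of them.

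By \eqref{e:cyl}, the measures $\frac1k\sum_{i<k}F^i_*(\leb|_X)$ have
densities at most $C$. A weak$^*$ limit point of these densities in
$L^\infty$ gives, after normalization, an $F$-invariant probability
$\nu\ll\leb$ carried by $X$. By the Main Theorem, the measure
\[
\mu=\sum_{j\ge0}f^j_*\bigl(\nu|_{\{R>j\}}\bigr)
\]
is finite. It is absolutely continuous, and it is $f$-invariant because
$f_*\mu-\mu=F_*\nu-\nu=0$.

Suppose that $f^{-1}G=G$. Then $G$ is also $F$-invariant up to a null
set, so $\leb(X\cap G)=0$ or $\leb(X\setminus G)=0$. Since
$\mu(G)=\int_GR\,d\nu$, the set $G$ is $\mu$-null in the first case and
has full $\mu$-measure in the second. Thus $\mu/\mu(M)$ is ergodic. Its
basin is such a set $G$, and it has full $\mu$-measure by Birkhoff's
theorem. The basin therefore contains almost every point of $X$.\qed

\begin{thebibliography}{ADLP}

\bibitem[A1]{A1} J. F. Alves, \emph{SRB measures for non-hyperbolic
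systems with multidimensional expansion}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{33} (2000), 1--32.

\bibitem[A2]{A2} J. F. Alves, \emph{Nonuniformly Hyperbolic Attractors},
Springer Monographs in Mathematics, Springer, 2020.

\bibitem[ABV]{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures
for partially hyperbolic systems whose central direction is mostly
expanding}, Invent. Math. \textbf{140} (2000), 351--398.

\bibitem[ADL]{ADL} J. F. Alves, C. L. Dias, S. Luzzatto, \emph{Geometry
of expanding absolutely continuous invariant measures and the
liftability problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{30} (2013), 101--120.

\bibitem[ADLP]{ADLP} J. F. Alves, C. L. Dias, S. Luzzatto, V. Pinheiro,
\emph{SRB measures for partially hyperbolic systems whose central
direction is weakly expanding}, J. Eur. Math. Soc. \textbf{19} (2017),
2911--2946.

\bibitem[ALP]{ALP} J. F. Alves, S. Luzzatto, V. Pinheiro, \emph{Markov
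structures and decay of correlations for non-uniformly expanding
dynamical systems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{22} (2005), 817--839.

\bibitem[G]{G} S. Gou\"ezel, \emph{Decay of correlations for
nonuniformly expanding systems}, Bull. Soc. Math. France \textbf{134}
(2006), 1--31.

\bibitem[Ke]{Ke} G. Keller, \emph{Exponents, attractors and Hopf
decompositions for interval maps}, Ergodic Theory Dynam. Systems
\textbf{10} (1990), 717--744.

\bibitem[Mu]{Mu} J. R. Munkres, \emph{Elementary Differential Topology},
Ann. of Math. Studies 54, Princeton University Press, 1966.

\bibitem[P1]{P1} V. Pinheiro, \emph{Sinai--Ruelle--Bowen measures for
weakly expanding maps}, Nonlinearity \textbf{19} (2006), 1185--1200;
arXiv:math/0503433.

\bibitem[P2]{P2} V. Pinheiro, \emph{Expanding measures}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 889--939.

\bibitem[Pl]{Pl} V. A. Pliss, \emph{On a conjecture of Smale},
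Differentsial'nye Uravneniya \textbf{8} (1972), 268--282.

\bibitem[Re]{Re} A. R\'enyi, \emph{Representations for real numbers and
their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8}
(1957), 477--493.

\bibitem[Y]{Y} L.-S. Young, \emph{Statistical properties of dynamical
systems with some hyperbolicity}, Ann. of Math. \textbf{147} (1998),
585--650.

\end{thebibliography}

\end{document}
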